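\documentclass[a4paper]{amsproc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PG}{\mathsf{PG}}
\newcommand{\GF}{\mathsf{GF}}
\newcommand{\half}{\tfrac{1}{2}}
\newcommand{\eps}{\varepsilon}

\title{A counting proof that flock generalised quadrangles have hemisystems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bamberg, Giudici and Royle that hemisystems exist
in all flock generalised quadrangles of order $(q^2,q)$, $q$ odd. It rests on counting the
solutions of one equation in two ways.
\end{abstract}

\maketitle

\section{Introduction}\label{section:intro}

Each point of a generalised quadrangle of order $(q^2,q)$ lies on $q+1$ lines, and a set
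of lines containing $(q+1)/2$ of these, for every point, is called a \textit{hemisystem}.
The first example, in the Hermitian surface $\mathsf{H}(3,3^2)$, was found by Segre
\cite{Segre65} in 1965. Cameron, Delsarte and Goethals \cite{CDG79} showed that every
hemisystem yields a partial quadrangle and a strongly regular graph, but no infinite
family was known until 2005, when Cossidente and Penttila \cite{CP05} found hemisystems of
$\mathsf{H}(3,q^2)$ for all odd $q$. The Hermitian surfaces are the classical members of
the much larger family of \textit{flock generalised quadrangles}, and Bamberg, Giudici and
Royle settled the existence question for the whole family.

\begin{theorem}[Bamberg, Giudici and Royle \cite{BGR10}]\label{thm:intro}
If $q$ is odd, then every flock generalised quadrangle of order $(q^2,q)$ has a hemisystem.
\end{theorem}

The only earlier proof that we know of is the original one. Its construction is restated
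and explored in \cite{BGR13}, while later constructions such as \cite{BLMX18,KNS19} concern
the Hermitian surface alone. That proof takes place in Knarr's model \cite{Knarr92} inside
the symplectic space $\mathsf{W}(5,q)$, and it has three stages. A relation on a BLT-set is
shown to be an equivalence relation with two equal classes, by dualising to
$\mathsf{Q}(4,q)$ and computing the isometry types of certain lines. A tactical
decomposition then reduces the theorem to a regularity condition. Finally, this condition
is transferred to $\mathsf{W}(3,q)$ through a diagram of six families of subspaces, and is
verified there.

Our purpose is to give a simpler proof. We attach a sign and a height to each line off the
base point, and one double count (Lemma \ref{lemma:balance}) shows that the signs cancel
at every height. The division into two equal classes and the regularity condition appear
as the two sides of the resulting equation, and both follow from the fact that an even
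multiple of $q$ of absolute value at most $q+1$ is zero. Polar spaces, BLT-sets and the
equivalence relation play no part. Besides the definition of a flock generalised
quadrangle, we use only the number of points on a central conic of an affine plane.

We stress that it is the proof which is new, and not the hemisystems: the rule for
selecting lines in Construction \ref{construction} is that of \cite{BGR10}, written in
coordinates. Section \ref{section:background} sets up these coordinates, and Theorem
\ref{thm:intro} is proved in Section \ref{section:construction}. In Section
\ref{section:knarr}, which is not needed for the proof, we check that we recover exactly
the hemisystems of \cite{BGR10}.

\section{Flocks and the coset model}\label{section:background}

Throughout, $F=\GF(q)$ with $q$ odd, and $T=F\cup\{\infty\}$. We write $u\cdot v$ for the
standard scalar product on $F^2$, and $\delta(a,b)$ is $1$ if $a=b$ and $0$ otherwise.

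\subsection{Binary quadratic forms}

The gradient of a quadratic form $Q(u)=au_1^2+bu_1u_2+cu_2^2$ on $F^2$ is the linear map
$\nabla Q(u)=(2au_1+bu_2,\,bu_1+2cu_2)$, and it satisfies
\begin{equation}\label{eq:polar}
Q(u+v)=Q(u)+Q(v)+\nabla Q(u)\cdot v.
\end{equation}
The form is \textit{non-degenerate} if $\nabla Q$ is a bijection, that is, if the
discriminant $b^2-4ac$ is nonzero. Such a form is equivalent either to $u_1u_2$ or to the
norm from $\GF(q^2)$ to $F$, and we give it the \textit{sign} $\eps=1$ or $\eps=-1$
accordingly. The first of these forms takes each nonzero value $q-1$ times and vanishes
$2q-1$ times, whereas the second takes each nonzero value $q+1$ times and vanishes once. So
for all $d\in F$ we have the standard formula (see \cite[Theorem 6.26]{LN97})
\begin{equation}\label{eq:conic}
|\{u\in F^2\mid Q(u)=d\}|=q-\eps+q\,\eps\,\delta(d,0).
\end{equation}

\subsection{Flocks and $q$-clans}

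A \textit{flock} of the cone $X_0X_2=X_1^2$ in $\PG(3,q)$ is a set of $q$ conics which
partition the points of the cone other than its vertex $(0,0,0,1)$. The planes of these
conics avoid the vertex, so they have equations $X_3=a_tX_0+b_tX_1+c_tX_2$, which we index
by $t\in F$. Put
$$Q_t(u)=a_tu_1^2+b_tu_1u_2+c_tu_2^2.$$
For $u\ne0$, the point $(u_1^2,u_1u_2,u_2^2,d)$ of the cone lies in exactly one of the
planes. In other words,
\begin{equation}\label{eq:flock}
\text{if $u\ne 0$ and $d\in F$, then $Q_t(u)=d$ for exactly one $t\in F$.}
\end{equation}
A family of forms $(Q_t)_{t\in F}$ with this property is known as a \textit{$q$-clan}.

\subsection{The coset model}

The generalised quadrangle of a $q$-clan was constructed by Kantor \cite{Kantor86} and
Payne \cite{Payne85}, and the link with flocks is due to Thas \cite{Thas87}. Let $G$ be the
group on $F^2\times F^2\times F$ with multiplication
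$$(x,y,z)(x',y',z')=(x+x',\;y+y',\;z+z'+y\cdot x').$$
Its centre is $Z=\{(0,0,z)\mid z\in F\}$, and it has subgroups
$$A_t=\{(u,\nabla Q_t(u),Q_t(u))\mid u\in F^2\}\quad(t\in F),\qquad
A_\infty=\{(0,v,0)\mid v\in F^2\}.$$
The \textit{flock generalised quadrangle} $\mathcal{Q}$ has the following points and lines,
where $g\in G$ and $t\in T$.

\begin{center}
\begin{tabular}{ll|ll}
&Points&&Lines\\ \hline
(i)&elements $g$&(a)&cosets $gA_t$\\
(ii)&cosets $gA_tZ$&(b)&symbols $[A_t]$\\
(iii)&the base point $(\infty)$&&\\ \hline
\end{tabular}
\end{center}
\medskip

The line $gA_t$ is incident with its own elements and with $gA_tZ$. The line $[A_t]$ is
incident with the cosets of $A_tZ$ and with $(\infty)$. (Right cosets are often used
instead, and inversion in $G$ interchanges the two conventions.) For $t\in F$, we record
that
\begin{equation}\label{eq:coset}
(x,y,z)A_t=\{(x+u,\;y+\nabla Q_t(u),\;z+y\cdot u+Q_t(u))\mid u\in F^2\}.
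\end{equation}

\begin{lemma}\label{lemma:nondegenerate}
Up to isomorphism, $\mathcal{Q}$ arises from a $q$-clan whose forms are all non-degenerate.
\end{lemma}

\begin{proof}
Adding the same quadratic form $M$ to every $Q_t$ preserves \eqref{eq:flock}. It also
preserves the quadrangle, since by \eqref{eq:polar} the map
$(x,y,z)\mapsto(x,\,y+\nabla M(x),\,z+M(x))$ is an automorphism of $G$, and it takes the old
subgroups to the new ones. So we may suppose that $Q_0=0$, and then $a_t=Q_t(1,0)\ne0$ for
$t\ne0$, by \eqref{eq:flock}. Now let $M(u)=u_1u_2+\lambda u_2^2$. The discriminant of
$Q_t+M$ is $(b_t+1)^2-4a_t(c_t+\lambda)$. This equals $1$ when $t=0$, and for each of the
other $q-1$ values of $t$ it vanishes for just one $\lambda$. Hence some $\lambda\in F$
makes all the discriminants nonzero.
\end{proof}

\section{A construction of hemisystems from signs and heights}\label{section:construction}

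From now on, we take every $Q_t$ to be non-degenerate. Each line $gA_t$ then contains
exactly one element whose middle coordinate is zero: for $t\in F$ this follows from
\eqref{eq:coset}, as $\nabla Q_t$ is a bijection, and in $(x,y,z)A_\infty$ the element is
$(x,0,z)$.

\begin{definition}
The \textbf{height} of the line $gA_t$ is the last coordinate $h$ of its unique element of
the form $(x,0,h)$. Its \textbf{sign} is $\eps_t$, where $\eps_t$ is the sign of $Q_t$ for
$t\in F$, and $\eps_\infty=-1$. We call the line \textbf{positive} or \textbf{negative}
accordingly.
\end{definition}

\begin{construction}\label{construction}
Choose any subset $S$ of $F$ of size $(q-1)/2$. Let $\mathcal{H}_S$ consist of
\begin{itemize}
\item the lines $[A_t]$ with $\eps_t=1$,
\item the positive lines of type (a) whose height is in $S$, and
\item the negative lines of type (a) whose height is not in $S$.
\end{itemize}
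\end{construction}

\begin{lemma}\label{lemma:balance}
Exactly half of the $q+1$ signs $\eps_t$, $t\in T$, are positive. Moreover, for all
$g\in G$ and $k\in F$, the point $g$ lies on equally many positive and negative lines of
height $k$.
\end{lemma}

\begin{proof}
Write $g=(x,y,z)$ and let $h_t$ be the height of $gA_t$, so that $h_\infty=z$. We count
the pairs $(t,u)\in F\times F^2$ such that
$$z+y\cdot u+Q_t(u)=k.$$
By \eqref{eq:flock}, each $u\ne0$ occurs in exactly one pair, while $u=0$ occurs in
$q\,\delta(z,k)$ pairs. On the other hand, by \eqref{eq:coset}, the pairs with a given $t$
correspond to the elements of $gA_t$ with last coordinate $k$. This coset can also be
written as $(x_t,0,h_t)A_t$ for some $x_t\in F^2$, and so the same elements correspond to
the solutions $v$ of $h_t+Q_t(v)=k$, which are counted by \eqref{eq:conic}. Therefore
$$q^2-1+q\,\delta(z,k)=\sum_{t\in F}\bigl(q-\eps_t+q\,\eps_t\,\delta(h_t,k)\bigr).$$
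Since $\eps_\infty=-1$ and $h_\infty=z$, this rearranges to
$$\sum_{t\in T}\eps_t=q\sum_{t\in T}\eps_t\,\delta(h_t,k).$$
The left-hand side is a sum of $q+1$ terms $\pm1$, so it is even and has absolute value
less than $2q$. The equation shows that it is divisible by the odd number $q$. Hence both
sums are zero, and these are the two assertions of the lemma.
\end{proof}

\begin{theorem}\label{thm:construction}
The set $\mathcal{H}_S$ is a hemisystem of $\mathcal{Q}$.
\end{theorem}

\begin{proof}
We count the lines of $\mathcal{H}_S$ on a point of each type.
\begin{enumerate}
\item[(i)] By Lemma \ref{lemma:balance}, a point $g$ lies on as many positive lines with
height in $S$ as negative lines with height in $S$. So the number of lines of
$\mathcal{H}_S$ on $g$ equals the total number of negative lines on $g$, which is
$(q+1)/2$.
\item[(ii)] The lines on $gA_tZ$ are $[A_t]$ and the $q$ cosets $(0,0,k)gA_t$, $k\in F$.
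Multiplication by $(0,0,k)$ adds $k$ to the height, so each height occurs once among these
cosets. The count is therefore $1+|S|$ if $\eps_t=1$, and $q-|S|$ if $\eps_t=-1$. Both
numbers equal $(q+1)/2$.
\item[(iii)] The lines on $(\infty)$ are the $[A_t]$, and $(q+1)/2$ of them have $\eps_t=1$
by Lemma \ref{lemma:balance}.\qedhere
\end{enumerate}
\end{proof}

In view of Lemma \ref{lemma:nondegenerate}, this completes the proof of Theorem
\ref{thm:intro}.

\begin{remark}
If we forget the middle coordinate, the lines $gA_t$, $t\in F$, become $q$ paraboloids of
an affine $3$-space. They touch at one point and partition the points off the vertical line
through it, and Lemma \ref{lemma:balance} comes from cutting them with a horizontal plane.
This picture was suggested by the description of flock generalised quadrangles in terms of
elliptic quadrics of $\PG(3,q)$, due to Thas and to Barwick, Brown and Penttila (see
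\cite{BBP06}).
\end{remark}

\section{The Bamberg--Giudici--Royle hemisystems}\label{section:knarr}

We finish by translating Construction \ref{construction} into the language of
\cite[\S\S2--3]{BGR10}, with which we now assume familiarity. Equip
$F\oplus F^2\oplus F^2\oplus F$ with the alternating form
$$\beta\bigl((s,x,y,w),(s',x',y',w')\bigr)=sw'-ws'+x\cdot y'-y\cdot x',$$
and let
$$P=\langle(0,0,0,1)\rangle,\qquad \ell=\{(0,x,0,0)\mid x\in F^2\},\qquad
\pi_t=\{(0,u,v,w)\mid (u,v,w)\in A_tZ\}.$$
The $q$-clan condition is equivalent to $\mathcal{O}=\{\pi_t\mid t\in T\}$ projecting to a
BLT-set of $P^\perp/P$ (see \cite[\S5]{BGR13}), and the non-degeneracy of the forms is
equivalent to $\ell$ being disjoint from every $\pi_t$.

Send $g=(x,y,z)$ to the point $X$ spanned by $(1,x,y,2z-x\cdot y)$. Every element of $A_t$
has the form $(u,v,\half u\cdot v)$, and multiplying $g$ on the right by this element adds
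$(0,u,v,\,y\cdot u-x\cdot v)$ to the spanning vector. These added vectors make up
$X^\perp\cap\pi_t$. Thus $gA_t$ corresponds to the plane
$\langle X,X^\perp\cap\pi_t\rangle$, and we have the usual isomorphism from $\mathcal{Q}$ to
the Knarr model $\mathcal{K}(\mathcal{O})$. The totally isotropic planes on $\ell$ other
than $\langle P,\ell\rangle$ are
$$\sigma_k=\langle\ell,(1,0,0,2k)\rangle,\qquad k\in F,$$
and a line of type (a) has height $k$ precisely when its plane meets $\sigma_k$. So if we
put $\mathcal{O}^\pm=\{\pi_t\mid\eps_t=\pm1\}$ and $\mathcal{S}=\{\sigma_k\mid k\in S\}$,
then in the notation of \cite{BGR10},
$$\mathcal{H}_S=\mathcal{O}^+\cup\mathcal{L}^+_{\mathcal{S}}\cup
\mathcal{L}^-_{\mathcal{S}^c}.$$

It remains to compare the two ways of halving $\mathcal{O}$. In \cite{BGR10}, the halves are
the two classes of a relation $\equiv_\ell$, under which distinct planes are inequivalent
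when some totally isotropic line of $P^\perp/P$ meets both of their images and the image of
$\ell$.

\begin{lemma}
The two classes of $\equiv_\ell$ are $\mathcal{O}^+$ and $\mathcal{O}^-$.
\end{lemma}

\begin{proof}
We work in $P^\perp/P=F^2\oplus F^2$. A totally isotropic line meeting $\ell$ in a point has
the form $m=\langle(e,0),(x,y)\rangle$, with $e,y\ne0$ and $e\cdot y=0$. Let $(u_t,y)$ be
the unique vector of $\pi_t/P$ with second component $y$. Then $m$ meets $\pi_t/P$ if and
only if $u_t-x\in\langle e\rangle$, that is, $u_t\cdot y=x\cdot y$. Now $(0,y,0)A_t$ has
height $-\half u_t\cdot y$, so by Lemma \ref{lemma:balance}, $m$ meets the images of equally
many members of $\mathcal{O}^+$ and $\mathcal{O}^-$. As it meets at most two members of the
BLT-set, inequivalent planes have opposite signs. Hence each of $\mathcal{O}^+$ and
$\mathcal{O}^-$ lies within a class, and the result follows.
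\end{proof}

Conversely, given the data $P$, $\ell$, $\mathcal{O}^\pm$ and $\mathcal{S}$ of \cite{BGR10},
Witt's Theorem provides coordinates in which $P$ and $\ell$ are as above and $\pi_\infty$ is
a chosen member of $\mathcal{O}^-$. The other members of $\mathcal{O}$ then define a
$q$-clan of non-degenerate forms. So Construction \ref{construction} yields exactly the
hemisystems of \cite{BGR10}, called \textit{Type I} in \cite{BGR13}. By
\cite[\S4]{BGR10}, those of Cossidente and Penttila are among them.

\end{document}
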